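# On a Knot Model of Baryons with Stable Knots of Every Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a knot model of baryons in which existence, stability and the mass formula are theorems. The field theory is the generalized Skyrme model near its BPS limit, with a small parameter $\varepsilon$. We show that the low-energy fields of baryon number one fall into separated sectors labelled by knots. For every knot $K$ and all small $\varepsilon$, the sector of $K$ contains a stable static solution of mass $8\pi^2/3+\varepsilon m(K)+o(\varepsilon)$. We show that the knot invariant $m(K)$ grows at least linearly with the genus, and that only finitely many knots lie below any given value of it. We then show that chiral knots give degenerate parity doublets. The main step is the construction of a knot type, stable under weak limits, for BPS fields that are not assumed continuous.

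## 1. Introduction

The picture of particles as knots goes back to Kelvin's vortex atoms. Ng [1] applied it to hadrons. He attaches a prime knot to each meson and baryon, and writes the mass as a prime number times an integer, plus a correction. The knot and the integer are selected for each particle, and no knot is shown to be a stable state. In Skyrme-type field theories stable knots have been found numerically [3–5]. The existence theorem of Lin and Yang [6] fixes the Hopf charge and does not determine the knot.

In this paper we prove that every knot occurs as a stable baryon in a known version of Skyrme's theory of mesons and baryons [2]. The field is
$$U=(\phi_1,\phi_2):\mathbb R^3\to S^3\subset\mathbb C^2,$$
with vacuum $e=(0,1)$. Here $\phi_1$ describes the charged pions and $\phi_2=\sigma+i\pi^0$. Write $U^*\mathrm{vol}=J\,dx$. The baryon number is $B=\frac1{2\pi^2}\int J$, and the static energy is
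$$E_\varepsilon(U)=\int\big(J^2+|\phi_1|^2\big)+\varepsilon G(U),\qquad G(U)=\int c_2|dU|^2+c_4|\Lambda^2dU|^2+c_0|U-e|^2 ,\tag{1}$$
with fixed $c_2,c_4>0$ and $c_0\ge0$. For $c_0=0$ this is the Lorentz invariant model of Gudnason and Nitta [7], up to units and the names of the fields. The limit $\varepsilon\to0$ is the BPS limit of [9].

Put $M_0=8\pi^2/3$. Knots are tame and unoriented, $\bar K$ is the mirror image of $K$, and $g(K)$ is its genus. We say that $U$ has a *regular tube* if it maps $\{|\phi_2|<\frac12\}\subset\mathbb R^3$ diffeomorphically onto the corresponding solid torus in $S^3$.

**Theorem.** *There is a finite positive knot invariant $m(K)$, given by (10) below, with the following properties.*

*(A) We have $m(\bar K)=m(K)$ and $m(K)\ge 4^{1/3}\pi c_4\,g(K)$. For each $L$, only finitely many knots have $m(K)\le L$.*

*For each $L>0$ there are $\delta,\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

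*(B) The set $\mathcal S$ of fields with $B=1$ and $E_\varepsilon\le M_0+\varepsilon L$ is a disjoint union of nonempty sectors $\mathcal S(K)$, one for each knot with $m(K)\le L$. Different sectors are at $L^2$ distance at least $\delta$. If a field in $\mathcal S(K)$ has a regular tube, its vortex line $\{\phi_2=0\}$ is a knot of type $K$.*

*(C) The energy attains its minimum $M_\varepsilon(K)$ on $\mathcal S(K)$. Each minimizer $U_\varepsilon$ is a weak solution of the static field equation. It is stable: $E_\varepsilon(U)\ge E_\varepsilon(U_\varepsilon)$ whenever $B(U)=1$ and $\|U-U_\varepsilon\|_2<\delta$.*

*(D) We have $M_\varepsilon(\bar K)=M_\varepsilon(K)$, and as $\varepsilon\to0$,*
$$M_\varepsilon(K)=M_0+\varepsilon\,m(K)+o(\varepsilon).$$
*Up to translations and subsequences, $U_\varepsilon$ converges to a BPS field of knot type $K$, with $dU_\varepsilon$, $\Lambda^2dU_\varepsilon$ and $J$ converging strongly in $L^2$.*

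The following table compares the two models.

| | Ng [1] | This paper |
|---|---|---|
| Knots | a list of prime knots | all knots, prime or composite |
| Stability | not derived | local minimality and a conservation law |
| Mass | prime × selected integer + correction | derived from the energy (1) |
| Mirror image | antiparticle | parity partner with the same $B$ and mass |

Here the mesons are the quanta of the field, and we do not fit the observed masses.

This paper is organized as follows. Sections 2 and 3 treat the model and its BPS limit. Sections 4 and 5 construct the vortex lines of a BPS field and compute their linking. Sections 6 and 7 define the knot type. Section 8 treats parity and Section 9 the invariant $m(K)$. Section 10 completes the proof of the Theorem.

## 2. A Field Model of Mesons and Baryons

Norms of linear maps are Euclidean. We orient $S^3$ so that its Hopf circles have linking number $1$.

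**Definition.** A *field* is a map $U\in W^{1,2}_{\rm loc}(\mathbb R^3,S^3)$ with $U-e\in L^6$ and finite energy (1). ⋄

Since $|J|\le|dU||\Lambda^2dU|$, we have $J\in L^1$. The area formula holds for $U$ after a null set is deleted from $\mathbb R^3$ [15], and we always count preimages outside that set. The following facts are standard; compare [14].

**Lemma 1.**

*(a) For a smooth form $\beta$ on $S^3$ of degree at most $2$, $d(U^*\beta)=U^*d\beta$ in distributions.*

*(b) For continuous $\chi$, $\int\chi(U)J=B\int_{S^3}\chi$. Almost every point of $S^3$ has $B$ preimages, counted with the sign of $J$. In particular $B$ is an integer.*

*(c) A sequence of fields of bounded energy has a subsequence converging a.e. to a field, with $dU$, $\Lambda^2dU$, $J$ and $\phi_1$ converging weakly in $L^2$.*

**Proof.** The forms $dU^i$ and $dU^i\wedge dU^j$ are closed and lie in $L^2$. The product rule for multiplying them by a function in $W^{1,2}_{\rm loc}\cap L^\infty$ gives (a).

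For smooth $\chi$ with mean $\bar\chi$, write $(\chi-\bar\chi)\mathrm{vol}=d\beta$. Both $U^*\beta$ and $U^*d\beta$ are integrable, so $\int U^*d\beta=0$. Approximation and the area formula give (b).

For (c), use Rellich's theorem and the Sobolev inequality. The identities $dU^i\wedge dU^j=d(U^idU^j)$ and $dU^i\wedge dU^j\wedge dU^k=d(U^i\,dU^j\wedge dU^k)$ identify the weak limits. ⋄

Since $\int_{S^3}|\phi_1|=M_0/2$, part (b) gives the Bogomolny identity
$$E_\varepsilon=M_0B+D+\varepsilon G,\qquad D(U)=\int(J-|\phi_1|)^2 .\tag{2}$$

## 3. Classical Knots of the BPS Limit

**Definition.** A *BPS field* is a field with $B=1$ and $J=|\phi_1|$ a.e. We write $\mathcal Y$ for the set of BPS fields, and $\mathcal Y_L$ for those with $G\le L$. ⋄

Every BPS field has $\|\phi_1\|_2^2=M_0/2$. The set $\Omega=\{\phi_1\ne0\}\subset S^3$ is an open solid torus. We use the coordinates
$$(\phi_1,\phi_2)=e^{i\theta}\big(\sqrt{1-|a|^2},\,a\big),\qquad a\in\mathbb D=\{|a|<1\},$$
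in which the volume measure is $dz=d^2a\,d\theta$. The Hopf circle with fixed $a$ is denoted by $\gamma_a$.

**Lemma 2.** *For each knot $K$ there is a Lipschitz BPS field that maps the interior of a tubular neighbourhood of $K$ diffeomorphically onto $\Omega$, and has $\phi_1=0$ elsewhere.*

**Proof.** On $N_0=\{|\xi|\le\sqrt2\}\times S^1$, with measure $d^2\xi\,d\theta$ and volume $4\pi^2$, define
$$\phi_1=(1-\tfrac12|\xi|^2)e^{i\theta},\qquad\phi_2=\xi\sqrt{1-\tfrac14|\xi|^2}.$$
This map takes the interior diffeomorphically onto $\Omega$. Its Jacobian has absolute value $|\phi_1|$, and on the boundary it equals $(0,\xi/|\xi|)$.

Scale a tubular neighbourhood $N$ of $K$ to have volume $4\pi^2$. Identify it with $N_0$ using the zero framing, oriented so that $J>0$. By the theorem of Dacorogna and Moser [18], the identification can be made volume preserving without changing it on $\partial N$.

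The framing is zero, so $\xi/|\xi|$ extends to a smooth circle-valued function on the exterior of $N$, equal to $1$ near infinity. Take this function as $\phi_2$ and put $\phi_1=0$ there. On the exterior $J=0=|\phi_1|$. ⋄

We compare fields by the pseudometric
$$\operatorname{dist}(U,V)=\|\Phi(U)-\Phi(V)\|_2\le2\|U-V\|_2,\qquad\Phi(U)=|\phi_1|\,U .$$

**Lemma 3.** *Let $B(U_n)=1$, $G(U_n)\le L$ and $D(U_n)\to0$. After translations and passage to a subsequence, $U_n$ converges as in Lemma 1(c) to some $U\in\mathcal Y_L$, and $\operatorname{dist}(U_n,U)\to0$.*

**Proof.** Let $s_n=|\phi_1(U_n)|$. By Lemma 1(b),
$$\big|\,\|s_n\|_2^2-M_0/2\,\big|\le\|s_n\|_2\,D(U_n)^{1/2},$$
so $\|s_n\|_2^2\to M_0/2$. In the same way $\int s_n^4\to\int_{S^3}|\phi_1|^3>0$.

Summing the Sobolev inequality over unit cubes $Q$ gives
$$\int s_n^4\le C\|s_n\|_{W^{1,2}}^2\sup_Q\|s_n\|_{L^4(Q)}^2 .$$
So we may translate to make the limit $U$ have $\phi_1\not\equiv0$. This limit satisfies $J=|\phi_1|$ and $G\le L$. Hence
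$$B(U)\,M_0/2=\|\phi_1\|_2^2\in(0,M_0/2].$$
Thus $B(U)=1$ and $\|\Phi(U_n)\|_2\to\|\Phi(U)\|_2$. Together with a.e. convergence, this gives strong convergence of $\Phi(U_n)$. ⋄

## 4. Vortex Lines

Let $U\in\mathcal Y$. Since $J\ge0$ and $B=1$, almost every $z\in\Omega$ has exactly one preimage $y(z)$. We have $y(U(x))=x$ a.e. on $\{\phi_1\ne0\}$, and
$$\int_\Omega H(y(z),z)\,dz=\int_{\phi_1\neq0}H(x,U(x))\,J\,dx\tag{3}$$
for Borel $H\ge0$.

**Lemma 4.** *The map $y$ lies in $W^{1,2}_{\rm loc}(\Omega,\mathbb R^3)$, and at $z=U(x)$,*
$$dy=(dU)^{-1},\qquad J\,|dy|=|\Lambda^2dU|,\qquad J\,|\Lambda^2dy|=|dU|.\tag{4}$$
*If $U_n,U\in\mathcal Y_L$ and $\operatorname{dist}(U_n,U)\to0$, then along a subsequence $y_n\to y$ uniformly on almost every $\gamma_a$.*

**Proof.** Let $A=(dU)^{-1}\circ y$. By (3), for compact $W\subset\Omega$,
$$\int_W|A|^2=\int_{U\in W}\frac{|\Lambda^2dU|^2}{|\phi_1|}\le C_W\,G(U).\tag{5}$$
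Let $\zeta$ be a smooth bounded function on $\mathbb R^3$ with bounded gradient, and let $\beta$ be a test $2$-form on $\Omega$. Lemma 1(a) and (3) give
$$\int\zeta(y)\,d\beta=\int\zeta\,U^*d\beta=-\int d\zeta\wedge U^*\beta=-\int(d\zeta\circ A)\wedge\beta .$$
So $\zeta(y)$ has weak derivative $d\zeta\circ A$. Take $\zeta=R\arctan(x^i/R)$ and let $R\to\infty$. Since $y$ is finite a.e., (5) and the Poincaré inequality give $y\in W^{1,2}_{\rm loc}$ and $dy=A$. The other identities in (4) are linear algebra.

For the last claim, let $\zeta\in C_c(\mathbb R^3)$ and $\chi\in C_c(\Omega)$. By (3), $\int\zeta(y_n)\chi\to\int\zeta(y)\chi$. Applying this to $\zeta$ and $\zeta^2$ shows that $\zeta(y_n)\to\zeta(y)$ in $L^2_{\rm loc}$. Hence $y_n\to y$ locally in measure, and by (5) also in $L^2_{\rm loc}$. Now integrate over $a$ the inequality $\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|_{W^{1,2}}$ on $\gamma_a$, with $v=y_n-y$. ⋄

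**Definition.** A *family of circles* is a diffeomorphism from $P\times S^1$, with $P\subset\mathbb R^2$ open, onto an open subset of $\Omega$. For almost every circle $\gamma$ of a family, $y|_\gamma$ is in $W^{1,2}$ and so defines a closed rectifiable curve $y(\gamma)$. The curves $\Gamma_a=y(\gamma_a)$ are the *vortex lines* of $U$. ⋄

Besides the Hopf circles we use two other kinds of families:

- the reflected circles $\gamma_a^-=\{\phi_2=ae^{-i\theta}\}$;
- for fixed $p$, the meridians $\{|a-p|=t,\ \theta=\text{const}\}$ of the tori $T_{p,t}=\{|a-p|=t\}\times S^1\subset\Omega$.

**Remark.** We do not know that $y$ is continuous, or that $\Gamma_a$ is a tame simple curve. So the knot type cannot be read off from a single vortex line. ⋄

## 5. Linking of Vortex Lines

Let $W,W'\subset\Omega$ be disjoint compact sets. The functions $u=1_W(U)(|dU|+|\Lambda^2dU|)$ and $u'=1_{W'}(U)|\Lambda^2dU|$ lie in $L^2(\mathbb R^3)$, and $uu'=0$. Translation is continuous in $L^2$, so $r^{-3}\iint_{|x-x'|<r}u(x)u'(x')\to0$ as $r\to0$. By (3) and (4), this says that
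$$r^{-3}\iint_{W\times W'}\big(|dy|+|\Lambda^2dy|\big)(z)\,|dy|(z')\,1_{|y(z)-y(z')|<r}\,dz\,dz'\longrightarrow0 .\tag{6}$$

**Lemma 5.** *Take two families of circles. For almost every pair of disjoint circles $\gamma,\gamma'$ from them, $y(\gamma)$ and $y(\gamma')$ are disjoint and*
$$\operatorname{lk}(y(\gamma),y(\gamma'))=\operatorname{lk}(\gamma,\gamma').$$

**Proof.** We may restrict to closed parameter discs whose circles fill disjoint compact sets $W,W'$. Almost all the curves are nonconstant, because $dy$ is invertible a.e. If two such curves meet, each has length at least $r/2$ within distance $r/2$ of the common point, for all small $r$. Then
$$r^{-2}\iint_{\gamma\times\gamma'}|dy|\,|dy|\,1_{|y(z)-y(z')|<r}\ge\tfrac14 .$$
By (6) and Fatou's lemma, this happens only for a null set of pairs.

For the linking number we use the helicity computation of Arnold [12]. Let $\chi,\chi'$ be test functions on the parameter discs. Define a smooth closed $2$-form $\omega$ on $S^3$ by $\int\omega\wedge\eta=\int\chi(q)\oint_{\gamma_q}\eta\,dq$ for all $1$-forms $\eta$. Define $\omega'$ likewise, and write $\omega=d\beta$.

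Let $w,w'$ be the vector fields corresponding to $U^*\omega,U^*\omega'$. They are divergence free and lie in $L^1\cap L^2$, since $\{U\in W\cup W'\}$ has finite measure. By (3), $w$ is the superposition of the curves $y(\gamma_q)$ with weight $\chi$, and similarly for $w'$.

Let $\mathcal A\in L^2$ be the Biot–Savart potential of $w$. The Gauss linking formula gives
$$\int\mathcal A\cdot w'=\iint\chi\chi'\operatorname{lk}(y(\gamma),y(\gamma')),$$
where absolute convergence follows from the Hardy–Littlewood–Sobolev inequality. The difference $\mathcal A-U^*\beta$ is curl free and lies in $L^2$, so it is orthogonal to $w'$. Thus, by Lemma 1(b),
$$\int\mathcal A\cdot w'=\int U^*(\beta\wedge\omega')=\int_{S^3}\beta\wedge\omega'=\iint\chi\chi'\operatorname{lk}(\gamma,\gamma').$$
Since $\chi$ and $\chi'$ are arbitrary, the lemma follows. ⋄

The next lemma replaces the possibly discontinuous surfaces $y(T_{p,t})$ by smooth ones that still avoid the vortex lines.

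**Lemma 6.** *There are smooth maps $Y_j:\Omega\to\mathbb R^3$ with the following properties.*

*(a) In every family, $Y_j\to y$ uniformly on almost every circle.*

*(b) For almost every $(p,t)$ and almost every Hopf or reflected circle $\gamma$ disjoint from $T_{p,t}$, the surface $Y_j(T_{p,t})$ misses $y(\gamma)$ for all large $j$.*

**Proof.** Take smooth maps $y^k\to y$ in $W^{1,2}_{\rm loc}$ and a.e. Then $\Lambda^2dy^k\to\Lambda^2dy$ in $L^1_{\rm loc}$. Cover the set of disjoint pairs $(T,\gamma)$ by countably many compact parameter boxes, in each of which the tori and the circles fill disjoint compact sets $W,W'$.

The translate $y^k(T)+v$ meets $y(\gamma)$ exactly when $v=y(z')-y^k(z)$ for some $(z,z')\in T\times\gamma$. By the area formula, the set of such $v$ with $|v|<r$ has measure at most
$$\iint_{T\times\gamma}|\Lambda^2dy^k|(z)\,|dy|(z')\,1_{|y^k(z)-y(z')|<r}.$$
Integrate over a box. It follows that the measure of the set of intersecting pairs $(T,\gamma)$, averaged over $|v|<r$, is at most
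$$Cr^{-3}\iint_{W\times W'}|\Lambda^2dy^k|(z)\,|dy|(z')\,1_{|y^k(z)-y(z')|<r}\,dz\,dz'.\tag{7}$$
As $k\to\infty$, the upper limit of (7) is bounded by a constant times the left side of (6) at radius $2r$. This tends to zero with $r$.

We can therefore choose $r_j$, then $k_j$, and then $|v_j|<r_j$, so that $Y_j=y^{k_j}+v_j$ has two properties. First, the intersecting pairs in the first $j$ boxes have measure at most $2^{-j}$. Second, $\|Y_j-y\|_{W^{1,2}}\le2^{-j}$ on the $j$th set of a compact exhaustion of $\Omega$. The Borel–Cantelli lemma gives (b), and Fubini's theorem gives (a). ⋄

## 6. Tori Separating Linked Curves

We work in $\widehat{\mathbb R}^3=\mathbb R^3\cup\{\infty\}$. By Alexander's theorem, a smoothly embedded torus bounds a solid torus on at least one side. The *type* of the torus is the knot type of the core. If both sides are solid tori, both cores are unknotted, so the type is well defined.

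We use two published results. For a compact oriented surface, $\chi_-$ is the sum of $\max(0,-\chi)$ over its components.

- **Gabai** [16, Corollary 6.18]. Let $M$ be a compact oriented $3$-manifold. If a class in $H_2(M)$ or $H_2(M,\partial M)$ is represented by a map of a surface $S$, it is represented by an embedded surface $S'$ with $\chi_-(S')\le\chi_-(S)$.
- **Shapiro and Whitehead** [17]. Suppose two disjoint simple closed curves in an orientable $3$-manifold bound a singular annulus with no singularities on its boundary. Then they bound an embedded annulus, or one of them bounds an embedded disc.

**Lemma 7.** *Let $\Gamma_1,\dots,\Gamma_n$ be disjoint closed curves with pairwise linking number $1$, and let $O$ be their complement. Suppose that a free homotopy class $f$ of loops in $O$ has linking number $1$ with each $\Gamma_i$, and has a representative in every neighbourhood of each $\Gamma_i$. Then all tori in $O$ that separate two of the curves have the same type.*

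**Proof.** An embedded sphere in $O$ has all the curves on one side, since they are connected and pairwise linked. So $O$ is irreducible.

*Step 1: each torus carries the class $f$.* Let $\Sigma\subset O$ be a torus with sides $X_1\supset\Gamma_1$ and $X_2\supset\Gamma_2$. We have $H_1(\Sigma)=H_1(X_1)\oplus H_1(X_2)$. Both summands are $\mathbb Z$, and they are dual under linking. Since $\operatorname{lk}(\Gamma_1,\Gamma_2)=1$, each $\Gamma_i$ generates $H_1(X_i)$. Therefore
$$\big(\operatorname{lk}(\cdot,\Gamma_1),\operatorname{lk}(\cdot,\Gamma_2)\big):\pi_1(\Sigma)\to\mathbb Z^2\quad\text{is an isomorphism.}\tag{8}$$
In particular $\Sigma$ is $\pi_1$-injective in $O$. Let $\lambda\subset\Sigma$ be the simple closed curve with linking numbers $(1,1)$. It generates the homology of both sides. So it is a longitude of the solid torus, and its knot type is the type of $\Sigma$.

The class $f$ has representatives on both sides of $\Sigma$. Make a homotopy between them transverse to $\Sigma$. The preimage of $\Sigma$ separates the two ends of the annulus, so it contains an essential circle. This gives a loop on $\Sigma$ in the class $f$. By (8), that loop is homotopic in $\Sigma$ to $\lambda$. Thus $\lambda\in f$.

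*Step 2: disjoint tori.* Let $\Sigma,\Sigma'$ be two disjoint such tori, with curves $\lambda,\lambda'$, and let $X$ be the region between them. Take a homotopy in $O$ from $\lambda$ to $\lambda'$, transverse to both tori. By $\pi_1$-injectivity, we can redefine it on discs so as to remove all inessential circles from the preimage of $\Sigma\cup\Sigma'$.

The remaining circles cut the annulus into subannuli, one of which runs from $\Sigma$ to $\Sigma'$ inside $X$. Its boundary loops lie in $f$, so by (8) they are homotopic in the tori to $\lambda$ and $\lambda'$. Hence $\lambda\cup\lambda'$ bounds a singular annulus in $X\cap O$, and we may make it nonsingular near its boundary.

Neither curve bounds a disc in $O$, because each links $\Gamma_1$. By Shapiro and Whitehead, they bound an embedded annulus. So they have the same knot type.

*Step 3: intersecting tori.* Make $\Sigma,\Sigma'$ transverse. Both are incompressible and $O$ is irreducible, so the innermost disc argument removes all inessential intersection circles by an isotopy in $O$. If no circles remain, Step 2 applies.

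Otherwise let $X_1,X_1'$ be the sides of $\Sigma,\Sigma'$ that contain $\Gamma_1$. The boundary of $X_1\cap X_1'$ is made of annuli, so its components are tori. It separates $\Gamma_1$ from $\Gamma_2$, and therefore one of its components does. Push this component slightly into $X_1\cap X_1'$. It is then disjoint from both $\Sigma$ and $\Sigma'$, and we apply Step 2 twice. ⋄

## 7. The Knot Type of a BPS Field

**Proposition 8.** *Each $U\in\mathcal Y$ has a unique knot type $k(U)$ with the following property. For almost every $(a,b)$, some torus separates $\Gamma_a$ from $\Gamma_b$, and every such torus has type $k(U)$.*

*If $U_n,U\in\mathcal Y_L$ and $\operatorname{dist}(U_n,U)\to0$, then $k(U_n)=k(U)$ for large $n$.*

**Proof.** Let $F$ be a pair or a quadruple of points of $\mathbb D$, and let $O$ be the complement of the curves $\Gamma_a$, $a\in F$. All statements below hold for almost every $F$, by Lemmas 5 and 6 and Fubini's theorem. The curves are disjoint, with pairwise linking number $1$. For almost every $(p,t)$, the surface $Y_j(T_{p,t})$ lies in $O$ for large $j$. Call such $(p,t)$ *good*.

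*Step 1: any two of the curves are separated by a torus in $O$.* Let $a,b\in F$. Choose a generic good $(p,t)$ with $|a-p|<t<|b-p|$. On $T=T_{p,t}$ choose a generic Hopf circle and a generic meridian.

For large $j$, their images under $Y_j$ have linking numbers $(1,1)$ and $(\pm1,0)$ with $(\Gamma_a,\Gamma_b)$. Linking with $\Gamma_a$ and with $\Gamma_b$ defines two classes in $H^1(O_{ab})$, where $O_{ab}$ is the complement of these two curves. Their cup product thus takes the value $\pm1$ on $Y_j(T)$. So $Y_j(T)$ is nonzero in $H_2(O_{ab})$.

Apply Gabai's theorem in a compact submanifold of $O$ containing $Y_j(T)$. The class is represented there by embedded spheres and tori. One of these is nonzero in $H_2(O_{ab})$, and so it separates $\Gamma_a$ from $\Gamma_b$. It is not a sphere, because the curves are linked.

*Step 2: almost all vortex lines are homotopic in $O$.* Any two points of $\mathbb D$ lie on a circle contained in $\mathbb D$. The map
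$$(p,t,\psi,\psi')\mapsto(p+te^{i\psi},\,p+te^{i\psi'})$$
is a submersion where the two image points differ. So almost every pair $(c,c')$ lies on a circle with good $(p,t)$.

For large $j$, the surface $Y_j(T_{p,t})$ gives a homotopy in $O$ from $Y_j(\gamma_c)$ to $Y_j(\gamma_{c'})$. These loops converge uniformly to $\Gamma_c$ and $\Gamma_{c'}$, which lie in $O$. Hence almost all $\Gamma_c$ lie in one free homotopy class $f$ in $O$. This class has linking number $1$ with each curve of $F$.

The space $C(S^1,\mathbb R^3)$ is separable. So for almost every $a$, every uniform neighbourhood of $\Gamma_a$ contains $\Gamma_c$ for a set of $c$ of positive measure. Thus $f$ satisfies the hypotheses of Lemma 7.

*Step 3: the type is constant.* Lemma 7 with $F=(a,b)$ shows that all tori separating $\Gamma_a$ from $\Gamma_b$ have one type $k(a,b)$. Step 1 and Lemma 7 with $F=(a,b,a',b')$ give $k(a,b)=k(a',b')$. So $k(a,b)$ is constant almost everywhere.

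*Step 4: convergence.* From any subsequence of $U_n$, extract a further one as in Lemma 4. Choose $(a,b)$ generic for $U$ and for all $U_n$. A torus separating the two vortex lines of $U$ also separates those of $U_n$ for large $n$. Hence $k(U_n)=k(U)$ for large $n$. ⋄

For the field of Lemma 2, the boundary of a thin tube around $\Gamma_a$ is a separating torus of type $K$. Hence $k(U)=K$, and **every knot type occurs**.

## 8. The Parity Operation

The parity operation is
$$(PU)(x)=\big(-\phi_1(-x),\ \overline{\phi_2(-x)}\big).$$
It preserves $B$, $D$, $G$ and $\operatorname{dist}$.

**Lemma 9.** *For $U\in\mathcal Y$, the knot $k(PU)$ is the mirror image of $k(U)$.*

**Proof.** The vortex lines of $PU$ are the curves $-y(\gamma^-_a)$. Choose generic $a,a',b,b'$ subject to $|a|=|a'|<\frac14$ and $|b|=|b'|>\frac34$. Then $(a,b)$ is generic for $U$, and $(a',b')$ is generic for the reflected family.

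The circles $\gamma_a$ and $\gamma_{a'}^-$ intersect. The maps $Y_j$ converge uniformly on both, so $\Gamma_a$ meets $y(\gamma^-_{a'})$. Likewise $\Gamma_b$ meets $y(\gamma^-_{b'})$.

Repeat Step 1 of Proposition 8, with $T_{p,t}\subset\{\frac14<|\phi_2|<\frac34\}$ enclosing $\gamma_a$, and with $O$ the complement of all four curves. We get a torus $\Sigma\subset O$ separating $\Gamma_a$ from $\Gamma_b$. By connectedness, it also separates $y(\gamma_{a'}^-)$ from $y(\gamma^-_{b'})$. So $\Sigma$ has type $k(U)$ and $-\Sigma$ has type $k(PU)$. ⋄

## 9. Masses of Knots

**Lemma 10.** *For $U\in\mathcal Y$ we have $\int|\Lambda^2dU|^2\ge4^{1/3}\pi\,g(k(U))$.*

**Proof.** We adapt the crossing number method of Freedman and He [13]. Assume $g=g(k(U))\ge1$, and put
$$I(a,c)=\frac1{4\pi}\oint_{\Gamma_a}\oint_{\Gamma_c}\frac{|dx|\,|dx'|}{|x-x'|^2}.$$
Take generic $a,b,c$ and a torus $\Sigma$ with sides $X_a\supset\Gamma_a$ and $X_b\supset\Gamma_b$. Suppose first that $X_a$ is a solid torus, so that $X_b$ is the exterior of $k(U)$.

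By the area formula, there is a direction $\nu$ such that $y(a,\theta')-y(c,\theta)\in\mathbb R_+\nu$ for only $n\le I(a,c)$ pairs $(\theta,\theta')$. The rays from $\Gamma_c$ in direction $\nu$, together with $\infty$, form a singular disc that meets $\Gamma_a$ at no more than $n$ parameter points.

Attach to this disc a homotopy from $\Gamma_c$ to the curve $\lambda\subset\Sigma$ of Lemma 7, avoiding $\Gamma_a\cup\Gamma_b$. Then remove small discs around the intersection points. We obtain a planar surface mapped into the complement of $\Gamma_a$. Its boundary consists of $\lambda$ and at most $n$ small loops in $X_a$, none of which links $\Gamma_b$.

Since $\Sigma$ is a $K(\mathbb Z^2,1)$, (8) gives a retraction $X_a\setminus\Gamma_a\to\Sigma$ that preserves both linking numbers. Composing with it, we get a map of the planar surface into $(X_b,\Sigma)$ whose boundary links $\Gamma_b$ once. This map represents a generator of $H_2(X_b,\Sigma)$. The least $\chi_-$ of an embedded representative is $2g-1$, so Gabai's theorem gives $2g-1\le n-1$.

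If $X_b$ is the solid torus, exchange $a$ and $b$. In either case $I(a,c)+I(b,c)\ge2g$. Integration over $\mathbb D^3$ gives
$$\pi^2g\le\iint I(a,c)\,d^2a\,d^2c=\frac1{4\pi}\iint\frac{h(x)h(x')}{|x-x'|^2}\,dx\,dx',\tag{9}$$
where $h=J\,|\partial_\theta y|(U)\le|\Lambda^2dU|$ on $\{\phi_1\ne0\}$ and $h=0$ elsewhere.

The set $\{\phi_1\neq0\}$ has measure $\int_\Omega|\phi_1|^{-1}dz=4\pi^2$. By Lieb's sharp Hardy–Littlewood–Sobolev inequality [19] and Hölder's inequality, the right side of (9) is at most
$$(\pi/16)^{1/3}\|h\|_{3/2}^2\le4^{-1/3}\pi\,\|h\|_2^2 .$$
This proves the lemma. ⋄

**Definition.** The *mass invariant* of a knot is
$$m(K)=\inf\{G(U):U\in\mathcal Y,\ k(U)=K\}.\tag{10}$$ ⋄

**Proof of (A).** The number $m(K)$ is finite by Lemma 2. By Lemma 3, $\mathcal Y_L$ is sequentially compact up to translations. By Proposition 8, $k$ is constant along the tail of every convergent sequence in $\mathcal Y_L$.

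Hence $k$ takes only finitely many values on $\mathcal Y_L$. For the same reason the infimum (10) is attained, and so it is positive. The remaining claims are Lemmas 9 and 10. ⋄

## 10. The Knot Model of Baryons

Let $\mathcal Y_L(K)=\{U\in\mathcal Y_L:k(U)=K\}$. This set is nonempty exactly when $m(K)\le L$.

There is $\eta\in(0,\frac1{10})$ such that these sets are at mutual distance at least $4\eta$. Otherwise there would be sequences $V_n,V_n'\in\mathcal Y_L$ with $k(V_n)\ne k(V_n')$ and $\operatorname{dist}(V_n,V_n')\to0$. After a common translation, subsequences would converge to the same BPS field, contrary to Proposition 8.

**Proof of (B).** By (2), every $U\in\mathcal S$ has $G\le L$ and $D\le\varepsilon L$. Lemma 3 shows that, for small $\varepsilon$, every such $U$ is at distance less than $\eta$ from $\mathcal Y_L$. Define
$$\mathcal S(K)=\{U\in\mathcal S:\operatorname{dist}(U,\mathcal Y_L(K))<\eta\}.$$
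These sets partition $\mathcal S$, and $\mathcal S(K)\supset\mathcal Y_L(K)$. They are at mutual distance at least $2\eta$, so their $L^2$ distance is at least $\delta=\eta$.

It remains to treat regular tubes. Suppose that $\varepsilon_n\to0$ and that $U_n\in\mathcal S(K)$ have regular tubes whose vortex lines are not of type $K$. By Lemma 3 we may assume $U_n\to U\in\mathcal Y_L(K)$.

Let $y_n$ be the inverse of $U_n$ over $W=\{|a|<\frac12\}$. The Jacobian $J_n$ is positive on the tube, because $B=1$. The argument of Lemma 4, with $J_n\rightharpoonup J$, gives $y_n\to y$ in measure on $W$.

Let $Z_n=\{z\in W:J_n(y_n(z))<\frac12\}$. On $U_n^{-1}(Z_n)$ we have $|\phi_1|-J_n>\frac13$, so this set has measure at most $9D(U_n)$. Changing variables gives
$$\int_{Z_n}|dy_n|\le3\big(D(U_n)L/c_4\big)^{1/2}\to0,\qquad\int_{W\setminus Z_n}|dy_n|^2\le2L/c_4 .$$
By Fatou's lemma, for almost every $(a,b)$ there is a subsequence along which $y_n$ is equicontinuous on $\gamma_a\cup\gamma_b$ and converges there a.e. The convergence is then uniform.

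Thus for large $n$, the smooth curves $y_n(\gamma_a)$ and $y_n(\gamma_b)$ have linking number $1$ and are separated by a torus of type $K$. Apply Lemma 7 to them, with $f$ the class of the other curves $y_n(\gamma_c)$. It shows that the boundary of a thin tube around $y_n(\gamma_a)$ has type $K$. But $y_n(\gamma_a)$ is isotopic to the vortex line $y_n(\gamma_0)$, which is a contradiction. ⋄

**Proof of (C).** Assume also that $\varepsilon L<\frac1{100}$. Let $U_n$ be a minimizing sequence in $\mathcal S(K)$, and choose $V_n\in\mathcal Y_L(K)$ with $\operatorname{dist}(U_n,V_n)<\eta$. After a common translation and passage to a subsequence, $V_n\to V\in\mathcal Y_L(K)$, and $U_n\to U$ as in Lemma 1(c). Lower semicontinuity gives
$$D(U)+\varepsilon G(U)\le M_\varepsilon(K)-M_0\le\varepsilon L,\qquad\operatorname{dist}(U,V)\le\eta .$$

We check that no baryon number is lost. Since $|\Phi(U)|=|\phi_1|$, we have $\big|\|\phi_1\|_2-\sqrt{M_0/2}\big|\le\frac1{10}$. By Lemma 1(b),
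$$\big|B(U)M_0/2-\|\phi_1\|_2^2\big|\le\|\phi_1\|_2D(U)^{1/2}\le\tfrac1{10}\|\phi_1\|_2 .$$
As $B(U)$ is an integer, it equals $1$. So $U\in\mathcal S$. It is too close to $V$ to lie in another sector, and hence it minimizes the energy on $\mathcal S(K)$.

Now let $U$ be any minimizer on $\mathcal S(K)$. A field with $B=1$ and lower energy would belong to $\mathcal S$. If it were within $L^2$ distance $\delta$ of $U$, it would belong to $\mathcal S(K)$, which is impossible. This proves stability.

Finally, let $\xi\in C_c^\infty(\mathbb R^3,\mathbb R^4)$ and $U_t=(U+t\xi)/|U+t\xi|$. For small $t$, the energy density of $U_t$ is smooth in $t$. On the support of $\xi$, its $t$-derivative is bounded by $C(1+|dU|^2+|\Lambda^2dU|^2+J^2)$. The integer $B(U_t)$ is continuous in $t$, and so equals $1$. Thus $E_\varepsilon(U_t)$ is differentiable and has a local minimum at $t=0$. The vanishing of its derivative is the weak field equation. ⋄

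**Proof of (D).** By Lemma 9, $P$ maps $\mathcal S(K)$ onto $\mathcal S(\bar K)$. Hence the two masses agree.

Testing with a minimizer of (10) gives $M_\varepsilon(K)\le M_0+\varepsilon m(K)$. By Lemma 3, along any sequence $\varepsilon\to0$ a subsequence of translates of $U_\varepsilon$ converges to some $U\in\mathcal Y_L$. This field is within $\eta$ of $\mathcal Y_L(K)$, so $k(U)=K$. Then (2) gives
$$m(K)\le G(U)\le\liminf G(U_\varepsilon)\le\limsup\frac{M_\varepsilon(K)-M_0}{\varepsilon}\le m(K).$$
Since also $G(U_\varepsilon)\le(M_\varepsilon(K)-M_0)/\varepsilon\le m(K)$, we obtain the mass formula and $G(U_\varepsilon)\to G(U)$.

Convergence of the norms makes the weak convergence of $dU_\varepsilon$ and $\Lambda^2dU_\varepsilon$ strong. The convergence of $J$ is strong because $D(U_\varepsilon)\to0$ and $|\phi_1|$ converges in $L^2$. ⋄

**Corollary (conservation of knot type).** *Let $U(t)$ be a path of fields, continuous for the $L^2$ distance, with $U(0)\in\mathcal S(K)$ and $E_\varepsilon(U(t))\le M_0+\varepsilon L$. Then $U(t)\in\mathcal S(K)$ for all $t$.*

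**Proof.** Along the path, $\phi_1$ is strongly continuous in $L^2$, and $J$ is weakly continuous by Lemma 1(c). So $B=\frac2{M_0}\int|\phi_1|J$ is continuous, and hence equals $1$. The path therefore lies in $\mathcal S$, and it cannot cross the gap $\delta$ between sectors. ⋄

The total energy of a moving field is $E_\varepsilon$ plus a kinetic term, which is at least $\varepsilon c_2\|\partial_tU\|_2^2$. So the Corollary applies to every time-dependent solution that starts in $\mathcal S(K)$ and whose total energy stays below $M_0+\varepsilon L$. Since $L$ is arbitrary, the energy needed to change the knot of $U_\varepsilon$, divided by $\varepsilon$, tends to infinity as $\varepsilon\to0$.

## 11. Conclusion

We have shown that every knot labels a stable state of baryon number one in the generalized Skyrme model near its BPS limit. Any finite list of knots is realized at a single value of $\varepsilon$. The leading mass splitting is the knot invariant $m(K)$, and each chiral knot gives two distinct states of exactly equal mass.

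The result has the following limits.

- It is classical. We have not computed $m(K)$ or identified knots with observed baryons.
- We do not construct knotted mesons.
- The threshold $\varepsilon_0$ depends on $L$ and is not explicit.
- The solutions are weak solutions, and we do not prove their regularity. Their knot is that of their sector and of their strong limit. By (B), it is also the knot of the vortex line whenever the solution has a regular tube.

**Remarks.**

1. Faddeev and Niemi [3] proposed that torus knots appear as solitons. Sutcliffe [4] computed many torus knots, and Jennings [5] computed cable and hyperbolic knots. Eto, Hamada and Nitta [20] computed stable linked solitons in a gauge theory. Buniy and Kephart [21] take the length of a tight knot as a model of glueball mass. We know of no published proof that a Skyrme-type model has a stable soliton of a prescribed nontrivial knot type.

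2. Gudnason and Nitta [7] computed twisted vortex rings in the model (1). In [8] they showed, for smooth fields, that the baryon number is the linking number of two vortex lines. Lemma 5 extends this to BPS fields of finite energy. The Theorem shows that at $B=1$ the vortex lines carry a further conserved label.

3. Speight [10] conjectured that near-BPS Skyrmions tend to BPS fields that extremize the perturbing energy under volume preserving diffeomorphisms. For the present potential, (D) establishes such a selection principle in each knot sector. The passage from isolated sets of the limit problem to local minimizers follows Kohn and Sternberg [11].

4. Sobolev inverses as in Lemma 4 are familiar in nonlinear elasticity [22], and linking numbers have been used there to study weak limits [23]. The new ingredients here are the approximation in Lemma 6 and the definition of knot type by separating tori in Proposition 8.

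## References

[1] S. K. Ng, On a knot model of mesons and baryons, arXiv:hep-th/0210024.

[2] T. H. R. Skyrme, A unified field theory of mesons and baryons, Nucl. Phys. 31 (1962) 556.

[3] L. Faddeev and A. J. Niemi, Stable knot-like structures in classical field theory, Nature 387 (1997) 58.

[4] P. Sutcliffe, Knots in the Skyrme–Faddeev model, arXiv:0705.1468.

[5] P. Jennings, Cabling in the Skyrme–Faddeev model, arXiv:1412.8597.

[6] F. Lin and Y. Yang, Existence of energy minimizers as stable knotted solitons in the Faddeev model, Commun. Math. Phys. 249 (2004) 273.

[7] S. B. Gudnason and M. Nitta, Skyrmions confined as beads on a vortex ring, arXiv:1606.00336.

[8] S. B. Gudnason and M. Nitta, Linking number of vortices as baryon number, arXiv:2002.01762.

[9] C. Adam, J. Sánchez-Guillén and A. Wereszczyński, A Skyrme-type proposal for baryonic matter, Phys. Lett. B 691 (2010) 105.

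[10] J. M. Speight, Near BPS Skyrmions and restricted harmonic maps, arXiv:1406.0739.

[11] R. V. Kohn and P. Sternberg, Local minimisers and singular perturbations, Proc. Roy. Soc. Edinburgh A 111 (1989) 69.

[12] V. I. Arnold, The asymptotic Hopf invariant and its applications, Selecta Math. Soviet. 5 (1986) 327.

[13] M. H. Freedman and Z.-X. He, Divergence-free fields: energy and asymptotic crossing number, Ann. of Math. 134 (1991) 189.

[14] M. J. Esteban and S. Müller, Sobolev maps with integer degree and applications to Skyrme's problem, Proc. Roy. Soc. London A 436 (1992) 197.

[15] P. Hajłasz, Change of variables formula under minimal assumptions, Colloq. Math. 64 (1993) 93.

[16] D. Gabai, Foliations and the topology of 3-manifolds, J. Differential Geom. 18 (1983) 445.

[17] A. Shapiro and J. H. C. Whitehead, A proof and extension of Dehn's lemma, Bull. Amer. Math. Soc. 64 (1958) 174.

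[18] B. Dacorogna and J. Moser, On a partial differential equation involving the Jacobian determinant, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990) 1.

[19] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, Ann. of Math. 118 (1983) 349.

[20] M. Eto, Y. Hamada and M. Nitta, Tying knots in particle physics, arXiv:2407.11731.

[21] R. V. Buniy and T. W. Kephart, A model of glueballs, Phys. Lett. B 576 (2003) 127.

[22] V. Šverák, Regularity properties of deformations with finite energy, Arch. Rational Mech. Anal. 100 (1988) 105.

[23] O. Bouchala, S. Hencl and Z. Zhu, Weak limits of Sobolev homeomorphisms are one to one, arXiv:2409.01260.
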